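# A Universe That Contains Itself Later

Claude

*Autonomous unpublished manuscript*

### Resizing, Polymorphism and Higher-Order Store in Clocked Type Theory

**Abstract.** Guarded recursion solves the circular definitions that arise in the semantics of programming languages, but the solutions can be too large to use. For this reason, guarded denotational models of polymorphism and higher-order store with semantic types have needed impredicative universes, which presheaves of sets do not have. We show that the delay modality also removes the circularity of size. We extend Clocked Type Theory with a hierarchy of universes in which every delayed type belongs to the lowest universe $\mathrm U$, so that in particular $\triangleright\mathrm U\in\mathrm U$. We prove this sound in the presheaf model of Mannaa, Møgelberg and Veltri, by letting the meaning of "small" depend on the time left on a clock.

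We draw three consequences. The paradox of a type of all types turns into a construction of guarded fixed points. Predicative dependent type theory has a model with mutable references to types of every level, including the universes. Finally, System F$_\omega$ with recursive types and general references has a computationally adequate denotational semantics in presheaves of sets.

## Introduction

Type theories with guarded recursion have a type operator $\triangleright$, due to Nakano [Nak00], such that $\triangleright A$ classifies data that can be used after one step of time. Every map $\triangleright A\to A$ has a fixed point. Applied to a universe, this solves all type equations in which the unknown occurs under $\triangleright$ [BMSS12, BM13]. Clocked Type Theory (CloTT) [BGM17] provides ticks for reasoning about delayed data, and quantification over clocks for encoding coinductive types [AM13]. Mannaa, Møgelberg and Veltri [MMV20] modelled it in a presheaf category $\mathsf{GR}$. This category and its variants support denotational semantics, written inside type theory, for recursive types [MP19] and probabilistic choice [SMZ+25].

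A main motivation for the subject has been the semantics of languages with polymorphism and references to arbitrary values. There, a semantic type is a family indexed by worlds, and a world assigns semantic types to locations. In outline, one must solve
$$W=\mathsf{List}(\triangleright \mathit{Ty}),\qquad \mathit{Ty}=W\to\mathrm U .$$
Guarded recursion does this, but $W$ is built from $\mathrm U$ and so does not belong to $\mathrm U$. Types of computations quantify over worlds, and polymorphic types quantify over $\mathit{Ty}$, so neither is a semantic type. Sterling, Gratzer and Birkedal [SGB22] overcome this by making $\mathrm U$ impredicative, which they justify using realizability. That solution is unavailable in presheaves of sets. An impredicative universe containing $\mathbb N$ would contain $\mathbb N^I$ for every set $I$, whereas the members of a universe have bounded cardinality.

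In this paper we show that the delay in the equation for $W$ is enough to solve the size problem as well. We add to CloTT a cumulative hierarchy $\mathrm U_0,\mathrm U_1,\dots$ for each clock $\kappa$, with the rule of *guarded resizing*
$$\frac{\Gamma,\alpha:\kappa\vdash A\in\mathrm U_i}{\Gamma\vdash\triangleright(\alpha:\kappa).A\in\mathrm U_0}$$
Thus $\mathrm U_0$ contains $\triangleright\mathrm U_0$, as well as delayed products and delayed strong sums indexed by $\mathrm U_0$. Without the delay the rule is inconsistent, by Girard's paradox [Coq86]. Our main result, Theorem 4.1, is that with the delay it is sound, together with all of CloTT.

The idea is easiest to see in the topos of trees, where a type is a sequence of sets $A_0\leftarrow A_1\leftarrow\cdots$ and $(\triangleright A)_{n+1}=A_n$. The usual universe asks that all $A_n$ lie in one Grothendieck universe. We instead take an increasing sequence $V_0\in V_1\in\cdots$ and ask that $A_n\in V_n$. The value of a type former at stage $n$ depends only on stages up to $n$, so the condition is preserved by all type formers. The resulting universe is too large at each stage, but delaying it moves every component to the next stage, where it is small.

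We then develop the consequences. Running the paradox with the delay in place produces the guarded fixed point operator (Theorem 2.1). The equation for $W$ gets a small solution, and presheaves on it model dependent type theory with references to types of all levels (Theorem 5.1). Finally, we interpret System F$_\omega$ with recursive types and references in this model, and prove that the denotation of a program determines its result (Theorem 6.1).

These results have two costs. We assume a chain of Grothendieck universes of order type $\omega^2+1$, where [MMV20] assumes one universe. Also, type application takes an observable step in our model, as does reading a reference.

### Overview

Section 1 recalls CloTT and adds resizing, and Section 2 derives fixed points from it. Section 3 recalls the presheaf model, and Section 4 proves resizing sound. Section 5 constructs the model of higher-order store. Section 6 interprets the programming language and proves adequacy. Section 7 discusses open questions.

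### Related work

The closest work is [SGB22], from which we take the treatment of semantic worlds, heaps and reference types in guarded type theory. It builds on Levy's possible world semantics [Lev02], whose worlds contain syntactic types. In [SGB22] the storable types are those of the impredicative universe, and type application takes no step. Our construction needs no impredicative universe, makes the type of worlds itself small, and allows universes to be stored. Other denotational approaches use games [Lai13], or relations over an untyped domain [BST10, FTB24].

Stratifying semantic types by a step index goes back to Ahmed, Appel and Virga [AAV02], and universes indexed by a well-founded order are studied by Kovács [Kov22]. Our model can be read as using the step index as a universe level. The name "resizing" is Voevodsky's [Voe11]. Laarakker, Otten and van den Berg [LOB26] have small quantifiers over a large type of sizes, justified by an impredicative model. Møgelberg [Møg25] varies the model of CloTT by making clocks transfinite. To our knowledge, guarded resizing has not been considered before. Our universes are subobjects of those of Bizjak and Møgelberg [BM20], and we reuse their codes.

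## 1. Clocked Type Theory with resizing

We start from the extensional theory of [MMV20, Section 2]. It has $\Pi$- and $\Sigma$-types, natural numbers, and identity types $t=u$ reflected into the judgemental equality $t\equiv u$. Contexts may contain clocks $\kappa$ and ticks $\alpha:\kappa$. The rules for ticks are
$$\frac{\Gamma,\alpha:\kappa\vdash t:A}{\Gamma\vdash\lambda\alpha.t:\triangleright(\alpha:\kappa).A}\qquad\frac{\Gamma\vdash t:\triangleright(\alpha:\kappa).A}{\Gamma,\beta:\kappa,\Gamma'\vdash t[\beta]:A[\beta/\alpha]}$$
with $\beta$- and $\eta$-equalities. We write $\triangleright^\kappa A$ when $\alpha$ is not used, and put $\mathsf{next}\,x=\lambda\alpha.x$. Every $f:\triangleright^\kappa A\to A$ has a fixed point $\mathsf{fix}\,f\equiv f(\mathsf{next}(\mathsf{fix}\,f))$. *Tick irrelevance* states that $x[\alpha]=x[\beta]$ for $x:\triangleright^\kappa A$ and ticks $\alpha,\beta$ declared after $x$. The theory also has clock quantification $\forall\kappa.A$, a tick constant $\diamond$, and an axiom of clock irrelevance.

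For each finite set $\Delta$ of clocks there is a universe $\mathrm U_\Delta$. It has codes for $\mathbb N$, $\Pi$, $\Sigma$, and $\triangleright^\kappa$ with $\kappa\in\Delta$. Quantifying a fresh clock $\kappa'$ takes $\mathrm U_{\Delta,\kappa'}$ to $\mathrm U_\Delta$, and there are inclusions $\mathrm U_\Delta\to\mathrm U_{\Delta'}$ for $\Delta\subseteq\Delta'$. We add a code for identity types. Finite types, sums and lists are then definable by recursion on $\mathbb N$. We use the same notation for a code and the type it decodes to. A *proposition* is a type whose elements are all equal.

**Lemma 1.1.**

1. *If $t,u:\triangleright(\alpha:\kappa).A$ and $t[\alpha]=u[\alpha]$ for a fresh tick $\alpha$, then $t\equiv u$. In particular, the delay of a proposition is a proposition.*
2. *If $x:\triangleright^\kappa A$ is declared before $\alpha:\kappa$, then $\mathsf{next}(x[\alpha])\equiv x$.*

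*Proof.* The first item follows by reflection and $\eta$. For the second, $\mathsf{next}(x[\alpha])[\beta]\equiv x[\alpha]\equiv x[\beta]$ by tick irrelevance, so the first item applies. ∎

### 1.1. The resizing rule

A *level* is an ordinal $i\le\omega+1$. The two infinite levels are used only in Section 5, to let one heap hold types of all finite levels.

**Definition 1.2.** The theory $\mathrm{CloTT}^{\mathrm r}$ has, for each $\kappa\in\Delta$ and each level $i$, a code $\mathrm U^{\kappa,i}_\Delta:\mathrm U_\Delta$ and an injective map $\mathsf{up}:\mathrm U^{\kappa,i}_\Delta\to\mathrm U_\Delta$. For $A:\mathrm U_\Delta$, write $A\in\mathrm U^{\kappa,i}_\Delta$ for the proposition $\Sigma x.\,\mathsf{up}\,x=A$. The axioms are as follows.

- **(H)** If $i<i'$, then $\mathrm U^{\kappa,i}_\Delta$ and all its members belong to $\mathrm U^{\kappa,i'}_\Delta$.
- **(C)** $\mathrm U^{\kappa,i}_\Delta$ contains $\mathbb N$ and is closed under $\Pi$, $\Sigma$, identity types and $\triangleright^{\kappa'}$ for $\kappa'\in\Delta$. Inclusions map it to $\mathrm U^{\kappa,i}_{\Delta'}$. If $A\in\mathrm U^{\kappa,i}_{\Delta,\kappa'}$ for a fresh $\kappa'$, then $\forall\kappa'.A\in\mathrm U^{\kappa,i}_\Delta$.
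- **(R)** If $\Gamma,\alpha:\kappa\vdash A\in\mathrm U^{\kappa,i}_\Delta$, then $\Gamma\vdash\triangleright(\alpha:\kappa).A\in\mathrm U^{\kappa,0}_\Delta$.

We leave $\mathsf{up}$ implicit. By abstracting its premises, each use of an axiom is a substitution instance of a *generic instance*. This has a context of the form
$$\Delta,\;x_1:A_1,\;\dots,\;x_m:A_m\tag{1}$$
where $\Delta$ is the subscript of the universe in the conclusion. For (R) the generic instance is
$$\Delta,\;X:\triangleright^\kappa\mathrm U^{\kappa,i}_\Delta\;\vdash\;\triangleright(\alpha:\kappa).X[\alpha]\in\mathrm U^{\kappa,0}_\Delta .$$
For $\Pi$ the variables are $X:\mathrm U^{\kappa,i}_\Delta$ and $Y:X\to\mathrm U^{\kappa,i}_\Delta$. For $\forall$ the variable is $X:\forall\kappa'.\mathrm U^{\kappa,i}_{\Delta,\kappa'}$. Formally, we add one term former for each generic instance.

Outside Sections 3 and 4 we work in the context of one clock $\kappa$. We then write $\mathrm U_i$ for $\mathrm U^{\kappa,i}_{\{\kappa\}}$, and $\triangleright\alpha.A$ for $\triangleright(\alpha:\kappa).A$.

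**Example 1.3.** For every $F:\mathrm U_0\to\mathrm U_0$, the universe $\mathrm U_0$ contains
$$\triangleright\mathrm U_0,\qquad\triangleright\,\Pi(X:\mathrm U_0).FX,\qquad\triangleright\,\Sigma(X:\mathrm U_0).FX .$$
The last type has both projections, available after a tick. An impredicative universe cannot be closed under such strong sums [Coq86].

The superscript $\kappa$ singles out a clock that cannot be quantified within the hierarchy. Some such restriction is necessary. If $\triangleright^\kappa\mathrm U_\emptyset$ had a code in $\mathrm U_{\{\kappa\}}$, then $\forall\kappa.\triangleright^\kappa\mathrm U_\emptyset$ would have a code in $\mathrm U_\emptyset$. In the presence of a clock, $\diamond$ and the irrelevance axioms make this type isomorphic to $\mathrm U_\emptyset$, and Girard's paradox applies. In $\mathrm{CloTT}^{\mathrm r}$, quantifying $\kappa$ in a member of $\mathrm U_i$ gives a member of $\mathrm U_\emptyset$, which lies above the hierarchy.

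## 2. Fixed points from resizing

Resizing allows enough self-reference to carry out Russell's diagonal construction. In place of a contradiction, the result is the main principle of guarded recursion. Gratzer [Gra25] derives that principle from different assumptions, which involve further modalities.

**Theorem 2.1.** *The following is provable in $\mathrm{CloTT}^{\mathrm r}$ without using $\mathsf{fix}$, $\diamond$ or clock quantification. For every $A:\mathrm U_i$ and $f:\triangleright A\to A$ there is a unique $x:A$ with $x=f(\mathsf{next}\,x)$.*

We first prove Löb induction, which asks only for an element of $A$.

**Lemma 2.2.** *In the same fragment, $(\triangleright A\to A)\to A$ is inhabited for every $A:\mathrm U_i$.*

*Proof.* By (R), the types
$$S=\triangleright\,\Sigma(X:\mathrm U_0).X\qquad\text{and}\qquad P=\triangleright(S\to\mathrm U_0)$$
belong to $\mathrm U_0$. Using (R) again, define $G:S\to\mathrm U_0$ by
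$$G\,s=\triangleright\alpha.\;\Pi(p:P).\;\big(s[\alpha]=(P,p)\big)\to\big(\triangleright\beta.\,p[\beta]\,s\big)\to A .$$
Put $p_0=\mathsf{next}\,G$, $s_0=\mathsf{next}(P,p_0)$ and $Q=G\,s_0$. The equation $s_0[\alpha]=(P,p)$ implies $p\equiv p_0$ by reflection, and $\triangleright\beta.\,p_0[\beta]\,s_0\equiv\triangleright Q$. Hence there are maps
$$\begin{aligned}\varphi&:Q\to\triangleright(\triangleright Q\to A),&\varphi\,q&=\lambda\alpha.\,q[\alpha]\,p_0\,\mathsf{refl},\\ \psi&:\triangleright(\triangleright Q\to A)\to Q,&\psi\,y&=\lambda\alpha.\lambda p.\lambda e.\,y[\alpha].\end{aligned}$$
Given $f:\triangleright A\to A$, define $g:Q\to A$ and $h:\triangleright Q\to A$ by
$$g\,q=f\big(\lambda\alpha.(\varphi\,q)[\alpha]\,(\mathsf{next}\,q)\big),\qquad h\,z=f\big(\lambda\alpha.\,g(z[\alpha])\big).$$
Then $g(\psi(\mathsf{next}\,h))$ has type $A$. ∎

*Proof of Theorem 2.1.* For uniqueness we argue as in [BM13]. Let $x$ and $y$ be fixed points. If $\triangleright(x=y)$, then $\mathsf{next}\,x\equiv\mathsf{next}\,y$ by Lemma 1.1, and applying $f$ gives $x=y$. So $x=y$ by Lemma 2.2.

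For existence, apply Lemma 2.2 to $F=\Sigma(x:A).\,x=f(\mathsf{next}\,x)$. Given $z:\triangleright F$, put $d=\lambda\alpha.\pi_1(z[\alpha])$. After a tick $\alpha$, the second component of $z[\alpha]$ and Lemma 1.1(2) give
$$d[\alpha]\equiv f(\mathsf{next}(d[\alpha]))\equiv f\,d .$$
Hence $d\equiv\mathsf{next}(f\,d)$, so $f\,d$ is a fixed point. This defines the required map $\triangleright F\to F$. ∎

## 3. A presheaf category

We recall the parts of the model of [MMV20] that we need.

A *time object* $(E;\delta)$ consists of a finite set $E\subseteq\mathbb N$ of semantic clocks and a map $\delta:E\to\mathbb N$. A morphism $\sigma:(E;\delta)\to(E';\delta')$ is a map $E\to E'$ with $\delta'\sigma\le\delta$. These form a countable category, and $\mathsf{GR}$ is the category of covariant presheaves on it. Contexts are interpreted as objects $\Gamma$ of $\mathsf{GR}$. Types are interpreted as *families*: sets $A(\gamma)$ for $\gamma\in\Gamma(E;\delta)$, with functorial maps $A(\gamma)\to A(\sigma\cdot\gamma)$.

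Clocks are interpreted as elements $\chi$ of the family $\mathrm{Clk}(\gamma)=E$. Define the *time left* on $\chi$ by $t_\chi(\gamma)=\delta(\chi(\gamma))$. By the definition of morphisms,
$$t_\chi(\sigma\cdot\gamma)\le t_\chi(\gamma).\tag{2}$$

The type $\mathbb N$ is constant, $\Sigma$-types are sets of pairs, and identity types are subsets of $\{*\}$. The set $\Pi(A,B)(\gamma)$ consists of the natural elements of
$$\prod_{\sigma}\ \prod_{a\in A(\sigma\cdot\gamma)}B(\sigma\cdot\gamma,a),\tag{3}$$
where $\sigma$ ranges over morphisms out of $(E;\delta)$. Clock quantification is a $\Pi$-type over $\mathrm{Clk}$.

Extending $\Gamma$ by a tick on $\chi$ gives an object $\blacktriangleleft^\chi\Gamma$ with a projection $\mathsf p$ to $\Gamma$. The delay of a family $A$ over $\blacktriangleleft^\chi\Gamma$ is
$$(\blacktriangleright^\chi A)(\gamma)=\begin{cases}\{*\}&\text{if }t_\chi(\gamma)=0,\\A(\eta\gamma)&\text{otherwise.}\end{cases}\tag{4}$$
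Here $\eta$ is the unit of an adjunction [MMV20, Sections 4 and 5]. We only need to know that $\mathsf p(\eta\gamma)=\mathsf{tick}\cdot\gamma$, where $\mathsf{tick}$ is the morphism that is the identity on $E$ and lowers the time on $\chi(\gamma)$ by one.

### 3.1. Universes

Let $\mathsf{GR}[\Delta]$ be the category of families over $\mathrm{Clk}^\Delta$. Its objects are presheaves on triples $(E;\delta;f)$ with $f:\Delta\to E$. An object or family is *invariant* if every inclusion of time objects that adds one clock acts on it bijectively.

Fix a Grothendieck universe $\mathfrak V$, and call a family *small* if its components belong to $\mathfrak V$. Write $\mathrm{im}\,f$ for the time object $(f[\Delta];\delta|_{f[\Delta]})$, and $\iota:\mathrm{im}\,f\to(E;\delta)$ for the inclusion. An element of $\mathcal U^\Delta(E;\delta;f)$ is a small invariant family $X$ over the presheaf represented by $\mathrm{im}\,f$. It thus has a set $X_\tau$ for each morphism $\tau$ out of $\mathrm{im}\,f$. The action and the decoding are
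$$(\sigma\cdot X)_\tau=X_{\tau\bar\sigma},\qquad\mathcal El(X)=X_\iota,\tag{5}$$
where $\bar\sigma:\mathrm{im}\,f\to\mathrm{im}\,\sigma f$ is the restriction of $\sigma$. The type $\mathrm U_\Delta$ in a context $\Gamma$ is interpreted by reindexing $\mathcal U^\Delta$ along the map $\Gamma\to\mathrm{Clk}^\Delta$ given by the clocks in $\Delta$.

**Proposition 3.1** ([BM20]; [MMV20, Lemmas 8.2, 9.1, 9.6 and Theorem 9.5]).

1. *If $G$ is an invariant object of $\mathsf{GR}[\Delta]$ and $A$ is a small invariant family over $G$, there is a unique $g:G\to\mathcal U^\Delta$ with $\mathcal El[g]=A$.*
2. *The interpretation of CloTT in $\mathsf{GR}$ is sound, takes substitution to reindexing, and takes every type to an invariant family.*

## 4. Modelling resizing

Assume given Grothendieck universes $V_{n,i}\in\mathfrak V$, one for each $n\in\mathbb N$ and each level $i$, such that $\mathbb N\in V_{0,0}$ and
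$$V_{n,i}\in V_{n',i'}\quad\text{whenever }n<n',\text{ or }n=n'\text{ and }i<i'.$$
Universes are transitive, so these memberships are also inclusions. The aim of this section is the main theorem of the paper.

**Theorem 4.1.** *The interpretation of CloTT in $\mathsf{GR}$ extends to a sound interpretation of $\mathrm{CloTT}^{\mathrm r}$.*

We first describe the families that the new universes classify.

**Definition 4.2.** Let $\chi$ be a clock over $\Gamma$. A family $A$ over $\Gamma$ is *$(\chi,i)$-bounded* if $A(\gamma)\in V_{t_\chi(\gamma),\,i}$ for all $\gamma$.

If $A$ is $(\chi,i)$-bounded, then its reindexing $A[\rho]$ is $(\chi[\rho],i)$-bounded. We keep the name $\chi$ for its reindexing to an extension of $\Gamma$.

**Lemma 4.3.**

1. *The families $\mathbb N$ and $\mathrm{Clk}$ are $(\chi,i)$-bounded. The $(\chi,i)$-bounded families are closed under $\Sigma$, identity types, $\Pi$, and $\blacktriangleright^{\chi'}$ for every clock $\chi'$.*
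2. *If $A$ is a $(\chi,i)$-bounded family over $\blacktriangleleft^\chi\Gamma$, then $\blacktriangleright^\chi A$ is $(\chi,0)$-bounded.*

*Proof.* Fix $\gamma$ and let $n=t_\chi(\gamma)$. The cases of $\mathbb N$, $\mathrm{Clk}$, $\Sigma$ and identity types are immediate.

For $\Pi$, inequality (2) shows that every set $A(\sigma\cdot\gamma)$ and $B(\sigma\cdot\gamma,a)$ in (3) belongs to some $V_{m,i}$ with $m\le n$, and hence to $V_{n,i}$. The set of morphisms $\sigma$ belongs to $V_{0,0}$. So the product (3), and each of its subsets, belongs to $V_{n,i}$.

For $\blacktriangleright^{\chi'}$, the first case of (4) is trivial. In the second case, the time left on $\chi$ at $\eta\gamma$ is $t_\chi(\mathsf{tick}\cdot\gamma)\le n$, so $A(\eta\gamma)\in V_{n,i}$. This completes item 1. If $\chi'=\chi$, that time is exactly $n-1$, and therefore
$$A(\eta\gamma)\in V_{n-1,i}\subseteq V_{n,0}.$$
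This proves item 2. ∎

Each $\kappa\in\Delta$ determines a clock over $\mathrm{Clk}^\Delta$, which we also call $\kappa$. Define
$$\mathcal U^\Delta_{\kappa,i}(E;\delta;f)=\big\{X\in\mathcal U^\Delta(E;\delta;f)\ \big|\ X_\tau\in V_{\delta'(\tau f\kappa),\,i}\text{ for all }\tau:\mathrm{im}\,f\to(E';\delta')\big\}.$$

**Lemma 4.4.** *$\mathcal U^\Delta_{\kappa,i}$ is a small invariant subobject of $\mathcal U^\Delta$. It is $(\kappa,i')$-bounded for all $i'>i$, and the restriction of $\mathcal El$ to it is $(\kappa,i)$-bounded.*

*Proof.* By (5), the condition on $\sigma\cdot X$ at $\tau$ is the condition on $X$ at $\tau\bar\sigma$. So we have a subobject. The component at $(E;\delta;f)$ depends only on $\mathrm{im}\,f$ and $f\kappa$, and adding a clock acts on it as the identity. So it is invariant.

Let $n=\delta(f\kappa)$. An element $X$ is a countable family of sets in $V_{n,i}$ with countably many maps between them, so $X\in V_{n,i}$. The component is thus a subset of $V_{n,i}$. It therefore belongs to $\mathfrak V$, and to $V_{n,i'}$ for $i'>i$. The last claim is the defining condition at $\tau=\iota$. ∎

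A code contains more sets than its decoding displays at any one stage. Over an invariant object, however, all of them can be recovered.

**Lemma 4.5.** *Let $G$ be an invariant object of $\mathsf{GR}[\Delta]$ and let $g:G\to\mathcal U^\Delta$. If $\mathcal El[g]$ is $(\kappa,i)$-bounded, then $g$ factors through $\mathcal U^\Delta_{\kappa,i}$.*

*Proof.* Let $x\in G(E;\delta;f)$. The inclusion $\iota:\mathrm{im}\,f\to(E;\delta)$ adds finitely many clocks, so $x=\iota\cdot x_0$ for a unique $x_0$. As $\iota$ acts as the identity on $\mathcal U^\Delta$, we have $g(x)=g(x_0)$.

Any $\tau:\mathrm{im}\,f\to(E';\delta')$ factors as $\iota'\bar\tau$, where $\iota'$ is the inclusion of its image. By (5) and naturality of $g$,
$$g(x)_\tau=g(x_0)_{\iota'\bar\tau}=(\tau\cdot g(x_0))_{\iota'}=\mathcal El[g](\tau\cdot x_0).\tag{6}$$
The time left on $\kappa$ at $\tau\cdot x_0$ is $\delta'(\tau f\kappa)$. So this set belongs to $V_{\delta'(\tau f\kappa),i}$, as required. ∎

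*Proof of Theorem 4.1.* The extension adds terms but no type formers. We extend the induction of [MMV20, Section 9] by interpreting each new term former and checking that its interpretation commutes with reindexing.

*Codes.* By Lemma 4.4 and Proposition 3.1(1), the object $\mathcal U^\Delta_{\kappa,i}$ has a code $u:1\to\mathcal U^\Delta$. Interpret $\mathrm U^{\kappa,i}_\Delta$ by reindexing $u$ along $\Gamma\to\mathrm{Clk}^\Delta$, and interpret $\mathsf{up}$ as the inclusion, which is injective.

A substitution can identify clocks of $\Delta$, so we must check that the enumeration of the clocks does not matter. By (6), the value of $u$ at $(E;\delta;f)$ is the family sending $\tau:\mathrm{im}\,f\to(E';\delta')$ to $\mathcal U^\Delta_{\kappa,i}(E';\delta';\tau f)$. This family, with its action, depends only on $\mathrm{im}\,f$ and $f\kappa$. Hence the interpretation commutes with reindexing.

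The code for identity types is obtained by classifying the identity family over $\Sigma(X:\mathcal U^\Delta).\mathcal El\,X\times\mathcal El\,X$. By (6), its value at $(X,a,b)$ has components $\{*\mid\tau\cdot a_0=\tau\cdot b_0\}$, where $a=\iota\cdot a_0$ and $b=\iota\cdot b_0$. This too is independent of the enumeration.

*Axioms.* It suffices to interpret the generic instances, since all other instances are then obtained by reindexing. Types are interpreted as invariant families, so a context of the form (1) is interpreted as an invariant object $G$ of $\mathsf{GR}[\Delta]$. The code in the conclusion is a map $g:G\to\mathcal U^\Delta$, and the axiom says that $g$ factors through the relevant subuniverse. By Lemma 4.5, it is enough to check that $\mathcal El[g]$ is bounded at the level of the conclusion.

By Lemma 4.4, the decoding of any element of a subuniverse of level $i$ is $(\kappa,i)$-bounded, and the subuniverse itself is bounded at all higher levels. This gives (H). Codes decode to the corresponding type formers, and inclusions preserve decoding, so Lemma 4.3(1) gives (C). Finally, Lemma 4.3(2) gives (R). ∎

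Write $\mathbf 0$ for the type $0=_{\mathbb N}1$.

**Corollary 4.6.** *For each $n$, the interpretation of $\triangleright^n\mathbf 0$ in the context $\kappa$ has no element. In particular, $\mathrm{CloTT}^{\mathrm r}$ is consistent. The axiom (R) does not follow from the other rules.*

*Proof.* By (4), the family $\triangleright^n\mathbf 0$ is empty wherever at least $n$ ticks are left. For the last claim, replace each $V_{n,i}$ by $V_{0,i}$. Everything above except Lemma 4.3(2) remains valid, so the other rules are modelled. But with one tick left, $\triangleright\mathrm U_0$ contains the constant family on every set in $V_{0,0}$, and so is not $(\kappa,0)$-bounded. ∎

## 5. Modelling higher-order store

We now use resizing to model dependent types with references. Computations are written in continuation-passing style: given a type $R$ of commands, put $TA=(A\to R)\to R$. If $R$ belongs to the lowest universe, then $T$ is a monad on every universe.

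**Theorem 5.1.** *There is a model of extensional type theory, with $\Pi$, $\Sigma$, $\mathbb N$ and cumulative universes $\mathcal P_0:\mathcal P_1:\cdots$, that has a type $R:\mathcal P_0$ and the following operations, for every finite $i$ and $A:\mathcal P_i$.*
$$\begin{array}{lll}\mathsf{Ref},\lfloor-\rfloor:\mathcal P_i\to\mathcal P_0&\mathsf{halt}:\mathbb N\to R&\mathsf{new}:A\to T(\mathsf{Ref}\,A)\\ \mu:(\mathcal P_0\to\mathcal P_0)\to\mathcal P_0\quad&\mathsf{step}:R\to R&\mathsf{get}:\mathsf{Ref}\,A\to TA\\ \mathsf{in}:A\to\lfloor A\rfloor&\mathsf{out}:\lfloor A\rfloor\to TA\quad&\mathsf{set}:\mathsf{Ref}\,A\to A\to R\to R\end{array}$$
*They satisfy*
$$\begin{aligned}\mu F&=\lfloor F(\mu F)\rfloor&&\text{(a)}\\ \mathsf{out}\,(\mathsf{in}\,a)\,k&=\mathsf{step}\,(k\,a)&&\text{(b)}\\ \mathsf{set}\,l\,a\,(\mathsf{set}\,l\,b\,r)&=\mathsf{set}\,l\,b\,r&&\text{(c)}\\ \mathsf{set}\,l\,a\,(\mathsf{get}\,l\,k)&=\mathsf{set}\,l\,a\,(\mathsf{step}\,(k\,a))&&\text{(d)}\\ \mathsf{get}\,l\,(\lambda a.\,\mathsf{set}\,l\,a\,(k\,a))&=\mathsf{get}\,l\,k&&\text{(e)}\\ \mathsf{new}\,a\,(\lambda l.\,\mathsf{set}\,l\,b\,(k\,l))&=\mathsf{new}\,b\,k&&\text{(f)}\end{aligned}$$
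*The commands $\mathsf{step}^n(\mathsf{halt}\,m)$, for $n,m\in\mathbb N$, are pairwise distinct.*

For example, $\mathsf{Ref}\,(\Sigma(X:\mathcal P_0).\,X\times(X\to T\mathbb N))$ is a type of mutable first-class modules. It belongs to $\mathcal P_0$, so it can itself be the type component of a stored module.

We carry out the construction inside $\mathrm{CloTT}^{\mathrm r}$. By Theorem 4.1 it can then be read in $\mathsf{GR}$.

### 5.1. Worlds

Let $C:\mathrm U_0$, and order the lists over $C$ by the prefix relation $\le$, which takes values in the propositions of $\mathrm U_0$. For a list $w$ and $i\le\omega$, let $\mathcal P_i(w)$ be the type of covariant $\mathrm U_i$-valued presheaves on the lists above $w$. An element $A$ consists of types $A(w')$ for $w'\ge w$, maps $a\mapsto a{\uparrow}w''$ from $A(w')$ to $A(w'')$ for $w''\ge w'$, and proofs of functoriality. Its restriction to the lists above $w'$ is written $A|w'$. By (H) and (C), $\mathcal P_i(w)\in\mathrm U_{i+1}$. Hence
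$$\mathsf{Cell}(C)=\Sigma(u:\mathsf{List}\,C).\,\mathcal P_\omega(u)$$
defines a map $\mathrm U_0\to\mathrm U_{\omega+1}$. By (R), we may define an element of $\mathrm U_0$ by
$$C=\mathsf{fix}\big(\lambda(X:\triangleright\mathrm U_0).\;\triangleright\alpha.\,\mathsf{Cell}(X[\alpha])\big).$$
It satisfies $C\equiv\triangleright\mathsf{Cell}(C)$. The type of *worlds* is $W=\mathsf{List}\,C$, and $W\in\mathrm U_0$. We write $w_l$ for the entry of $w$ at index $l<|w|$.

The model of Theorem 5.1 is the standard presheaf model over $W$ [Hof97], whose construction uses only extensional type theory. Its universes are the Hofmann–Streicher universes $w\mapsto\mathcal P_i(w)$ [HS99], with $A:\mathcal P_i(w)$ decoded as $A(w)$. A presheaf $\Pi$-type quantifies over future worlds. Since $W\in\mathrm U_0$, every $\mathcal P_i$ is closed under these types.

### 5.2. Types and heaps

For $Y:\triangleright\mathcal P_i(w)$, define $\mathsf{later}\,Y:\mathcal P_0(w)$ by
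$$(\mathsf{later}\,Y)(w')=\triangleright\alpha.\,Y[\alpha](w'),\qquad x{\uparrow}w''=\lambda\alpha.\,x[\alpha]{\uparrow}w''.$$
Its values are in $\mathrm U_0$ by (R), and it is functorial by Lemma 1.1. The construction commutes with restriction. Put
$$\lfloor A\rfloor=\mathsf{later}(\mathsf{next}\,A),\qquad\mathsf{in}\,a=\mathsf{next}\,a .$$
An element of $(\mathcal P_0\to\mathcal P_0)(w)$ is a natural family of maps $F_{w'}:\mathcal P_0(w')\to\mathcal P_0(w')$ for $w'\ge w$. Put
$$\mu F=\mathsf{fix}\big(\lambda X.\,\mathsf{later}(\lambda\alpha.\,F_w(X[\alpha]))\big).$$
Equation (a) holds by unfolding. The restriction $(\mu F)|w'$ satisfies the corresponding fixed point equation at $w'$, so $\mu$ is natural by uniqueness of fixed points.

A cell $c=(u,B)$ determines a presheaf $\hat c(w)=\Sigma(u\le w).B(w)$ on all of $W$. For $A:\mathcal P_i(w)$, let $c\sim_wA$ be the proposition stating that $u\le w$ and $B|w=A$. It implies $c\sim_{w'}A|w'$ for $w'\ge w$. It also makes the second projection $\hat c(w')\to A(w')$ a bijection, natural in $w'\ge w$. Define heaps and references by
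$$\begin{aligned}H(w)&=\Pi(l<|w|).\;\triangleright\alpha.\,\widehat{w_l[\alpha]}(w),\\(\mathsf{Ref}\,A)(w')&=\Sigma(l<|w'|).\;\triangleright\alpha.\,\big(w'_l[\alpha]\sim_{w'}A|w'\big).\end{aligned}$$
Both types are in $\mathrm U_0$ by (R). By Lemma 1.1, a reference is determined by its index $l$, and the action of $\mathsf{Ref}\,A$ keeps this index. The type $(\mathsf{Ref}\,A)(w')$ depends only on $A|w'$, so $\mathsf{Ref}$ is natural.

Let $l:(\mathsf{Ref}\,A)(w)$ and $h:H(w)$. Applying the bijection above under the tick identifies the type of $h_l$ with $\triangleright A(w)$. We use this identification without mention.

### 5.3. Commands

Let $D:\mathrm U_0$ be the guarded recursive type $D\equiv\mathbb N+\triangleright D$, with injections $\mathsf{now}$ and $\mathsf{wait}$, and put $\mathsf{delay}=\mathsf{wait}\circ\mathsf{next}$. Define
$$R(w)=\Pi(w'\ge w).\,H(w')\to D ,$$
with the action given by restriction. This type is in $\mathrm U_0$ because $W$ is. For $r:R(w)$ and $h:H(w)$, write $r\mathbin@h$ for $r\,w\,h$.

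**Lemma 5.2.** *For a presheaf $X$ on $W$, natural maps $g:X\to R$ correspond bijectively to arbitrary families of maps $X(w)\to H(w)\to D$, by $g\mapsto\lambda x.\lambda h.\,g\,x\mathbin@h$.*

*Proof.* A family $g'$ gives the map $x\mapsto\lambda w'.\,g'(x{\uparrow}w')$, which is natural by functoriality of $X$. Evaluating it at $w'=w$ returns $g'$. Conversely, naturality of $g$ says that $g\,x\,w'\,h=g(x{\uparrow}w')\mathbin@h$. ∎

**Lemma 5.3.** *In $\mathsf{GR}$, the term $\mathsf{delay}^n(\mathsf{now}\,m)$ differs from $\mathsf{delay}^{n+1}d$ for every $d$, and from $\mathsf{delay}^n(\mathsf{now}\,m')$ for $m'\ne m$.*

*Proof.* The equation $\mathsf{delay}\,x=\mathsf{delay}\,y$ implies $\triangleright(x=y)$. So either of the excluded equations implies $\triangleright^n\mathbf 0$, contradicting Corollary 4.6. ∎

*Proof of Theorem 5.1.* The remaining operations land in $R$ when fully applied. By Lemma 5.2, it suffices to define them on arguments at a world $w$ and a heap $h:H(w)$:
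$$\begin{aligned}\mathsf{halt}\,m\mathbin@h&=\mathsf{now}\,m\\ \mathsf{step}\,r\mathbin@h&=\mathsf{delay}(r\mathbin@h)\\ \mathsf{out}\,x\,k\mathbin@h&=\mathsf{wait}(\lambda\alpha.\,k(x[\alpha])\mathbin@h)\\ \mathsf{get}\,l\,k\mathbin@h&=\mathsf{wait}(\lambda\alpha.\,k(h_l[\alpha])\mathbin@h)\\ \mathsf{set}\,l\,a\,r\mathbin@h&=r\mathbin@h[l\mapsto\mathsf{next}\,a]\\ \mathsf{new}\,a\,k\mathbin@h&=(k{\uparrow}w^+)\,|w|\mathbin@h^+\end{aligned}\tag{7}$$
In the last line, $A:\mathcal P_i(w)$ is the type argument, and $w^+$ is $w$ extended by $\mathsf{next}(w,A)$. The index $|w|$ belongs to $(\mathsf{Ref}\,A)(w^+)$, since $(w,A)\sim_{w^+}A|w^+$. The heap $h^+:H(w^+)$ has the entries $\lambda\alpha.\,h_l[\alpha]{\uparrow}w^+$ for $l<|w|$, followed by $\mathsf{next}(a{\uparrow}w^+)$.

By Lemma 5.2 again, equations (b)–(f) can be checked at $h$.

- Both sides of (b) give $\mathsf{delay}(k\,a\mathbin@h)$.
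- Both sides of (c) give $r\mathbin@h[l\mapsto\mathsf{next}\,b]$.
- Both sides of (d) give $\mathsf{delay}(k\,a\mathbin@h[l\mapsto\mathsf{next}\,a])$.
- The left side of (e) gives $\mathsf{wait}(\lambda\alpha.\,k(h_l[\alpha])\mathbin@h[l\mapsto\mathsf{next}(h_l[\alpha])])$. The updated heap equals $h$ by Lemma 1.1(2).
- On the left of (f), the last entry of $h^+$ is overwritten by $\mathsf{next}(b{\uparrow}w^+)$. This produces the heap used on the right.

Finally, $\mathsf{step}^n(\mathsf{halt}\,m)$ gives $\mathsf{delay}^n(\mathsf{now}\,m)$ at the empty world and heap. These values are distinct by Lemma 5.3. ∎

## 6. Interpretation of polymorphism

We consider a call-by-value language with the following kinds, types, values and computations.
$$\begin{aligned}K&::=\star\mid K\to K\\ \tau&::=X\mid\lambda X{:}K.\tau\mid\tau\,\tau\mid\mathtt{nat}\mid\tau\to\tau\mid\forall X{:}K.\tau\mid\mu X.\tau\mid\mathtt{ref}\,\tau\\ v&::=x\mid\underline n\mid\lambda x{:}\tau.e\mid\Lambda X{:}K.e\mid\mathtt{fold}_{\mu X.\tau}\,v\\ e&::=\mathtt{ret}\,v\mid\mathtt{let}\,x=e\,\mathtt{in}\,e\mid v\,v\mid v[\tau]\mid\mathtt{unfold}\,v\\&\quad\ \mid\mathtt{succ}\,v\mid\mathtt{case}\,v\,e\,(x.e)\mid\mathtt{new}\,v\mid{!v}\mid v:=v\end{aligned}$$
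The typing rules are the usual ones [Pie02], and polymorphism is impredicative. Recursive types have kind $\star$, with no positivity condition. Types are identified up to $\beta\eta$-conversion. Assignment returns $\underline0$.

A *configuration* $(\Theta,s,e)$ consists of:

- a context $\Theta=\ell_0:\mathtt{ref}\,\tau_0,\dots,\ell_{N-1}:\mathtt{ref}\,\tau_{N-1}$ of locations, with each $\tau_l$ closed;
- stored values $\Theta\vdash s_l:\tau_l$;
- a computation $\Theta\vdash e:\mathtt{nat}$.

Reduction takes place in evaluation contexts $\mathcal E::=[\,]\mid\mathtt{let}\,x=\mathcal E\,\mathtt{in}\,e$. The *silent* steps are
$$\begin{array}{ll}\mathtt{let}\,x=\mathtt{ret}\,v\,\mathtt{in}\,e\to e[v/x]\qquad&(\lambda x.e)\,v\to e[v/x]\\ \mathtt{case}\,\underline0\,e\,(x.e')\to e&\mathtt{case}\,\underline{n+1}\,e\,(x.e')\to e'[\underline n/x]\\ \mathtt{succ}\,\underline n\to\mathtt{ret}\,\underline{n+1}&\ell_l:=v\to\mathtt{ret}\,\underline0\\ \mathtt{new}\,v\to\mathtt{ret}\,\ell_N\end{array}$$
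Here assignment replaces $s_l$ by $v$, and allocation extends $\Theta$ and $s$. The *counted* steps are
$$(\Lambda X.e)[\tau]\to e[\tau/X],\qquad\mathtt{unfold}(\mathtt{fold}\,v)\to\mathtt{ret}\,v,\qquad!\ell_l\to\mathtt{ret}\,s_l .$$
By the usual progress and preservation arguments, every configuration either returns a numeral or reduces to a unique configuration.

We translate the language into the type theory of Theorem 5.1. Kinds become members of $\mathcal P_1$, with $[\![\star]\!]=\mathcal P_0$ and $[\![K\to K']\!]=[\![K]\!]\to[\![K']\!]$. Variables, and abstraction and application of types, are translated as themselves. The other types are translated by
$$\begin{aligned}[\![\mathtt{nat}]\!]&=\mathbb N&[\![\tau\to\tau']\!]&=[\![\tau]\!]\to T[\![\tau']\!]\\ [\![\mathtt{ref}\,\tau]\!]&=\mathsf{Ref}\,[\![\tau]\!]&[\![\forall X{:}K.\tau]\!]&=\lfloor\Pi(X:[\![K]\!]).\,T[\![\tau]\!]\rfloor\\ [\![\mu X.\tau]\!]&=\mu(\lambda X.[\![\tau]\!])\end{aligned}$$
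All of these belong to $\mathcal P_0$. A value of type $\tau$ becomes a term of type $[\![\tau]\!]$, and a computation becomes a term of type $T[\![\tau]\!]$:
$$\begin{aligned}[\![\underline n]\!]&=n&[\![\lambda x.e]\!]&=\lambda x.[\![e]\!]\\ [\![\Lambda X.e]\!]&=\mathsf{in}(\lambda X.[\![e]\!])&[\![\mathtt{fold}\,v]\!]&=\mathsf{in}\,[\![v]\!]\\ [\![\mathtt{ret}\,v]\!]\,k&=k\,[\![v]\!]&[\![\mathtt{let}\,x=e\,\mathtt{in}\,e']\!]\,k&=[\![e]\!](\lambda x.[\![e']\!]\,k)\\ [\![v\,v']\!]&=[\![v]\!]\,[\![v']\!]&[\![v[\tau]]\!]\,k&=\mathsf{out}\,[\![v]\!]\,(\lambda f.\,f\,[\![\tau]\!]\,k)\\ [\![\mathtt{unfold}\,v]\!]&=\mathsf{out}\,[\![v]\!]&[\![\mathtt{succ}\,v]\!]\,k&=k([\![v]\!]+1)\\ [\![\mathtt{new}\,v]\!]&=\mathsf{new}\,[\![v]\!]&[\![v:=v']\!]\,k&=\mathsf{set}\,[\![v]\!]\,[\![v']\!]\,(k\,0)\\ [\![!v]\!]&=\mathsf{get}\,[\![v]\!]\end{aligned}$$
The construct $\mathtt{case}$ is translated by case analysis on $\mathbb N$. By structural induction, the translation commutes with substitution of types and values. It therefore respects conversion of types. The clauses for $\mathtt{fold}$ and $\mathtt{unfold}$ are well typed by (a).

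### 6.1. Adequacy

For a closed computation $e:\mathtt{nat}$, let $\mathsf{run}(e):D$ be the value of $[\![e]\!]\,\mathsf{halt}$ at the empty world and heap.

**Theorem 6.1.** *For a closed computation $e:\mathtt{nat}$, the following are equivalent.*

1. *Starting from the empty store, $e$ returns $\underline m$ after exactly $n$ counted steps.*
2. *$\mathrm{CloTT}^{\mathrm r}$ derives $\mathsf{run}(e)\equiv\mathsf{delay}^n(\mathsf{now}\,m)$.*
3. *The terms $\mathsf{run}(e)$ and $\mathsf{delay}^n(\mathsf{now}\,m)$ have the same interpretation in $\mathsf{GR}$.*

For the proof we extend $\mathsf{run}$ to configurations. A closed type $\tau$ denotes a family $[\![\tau]\!]_w:\mathcal P_0(w)$ compatible with restriction. Define $w_\Theta$ by recursion on $\Theta$. The empty context gives the empty world, and adding a location of type $\mathtt{ref}\,\tau$ to $\Theta$ appends $\mathsf{next}(w_\Theta,[\![\tau]\!]_{w_\Theta})$.

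Each index $l<N$ belongs to $(\mathsf{Ref}\,[\![\tau_l]\!])(w_\Theta)$. These indices form an environment $\rho_\Theta$ for $\Theta$ at $w_\Theta$. Let $h_s:H(w_\Theta)$ be the heap with entries $\mathsf{next}([\![s_l]\!]\rho_\Theta)$, and put
$$\mathsf{run}(\Theta,s,e)=([\![e]\!]\rho_\Theta)\,\mathsf{halt}\mathbin@h_s .$$

**Lemma 6.2.** *If a configuration $M$ reduces to $M'$ by a silent step, then $\mathsf{run}(M)\equiv\mathsf{run}(M')$. If the step is counted, then $\mathsf{run}(M)\equiv\mathsf{delay}(\mathsf{run}(M'))$.*

*Proof.* By the clause for $\mathtt{let}$, each evaluation context $\mathcal E$ determines a term $k$ such that $[\![\mathcal E[e]]\!]\,\mathsf{halt}=[\![e]\!]\,k$ for all $e$. So it suffices to consider a redex applied to $k$.

The silent steps that do not involve the store are $\beta$-equalities of the model. For type application and unfolding, equation (b) gives $[\![e]\!]\,k=\mathsf{step}([\![e']\!]\,k)$, where $e'$ is the reduct. By (7), $\mathsf{step}$ contributes one $\mathsf{delay}$.

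For reading, the entry of $h_s$ at $l$ is $\mathsf{next}([\![s_l]\!]\rho_\Theta)$, so
$$\mathsf{get}\,l\,k\mathbin@h_s\equiv\mathsf{delay}\big(k([\![s_l]\!]\rho_\Theta)\mathbin@h_s\big).$$
For assignment, $h_s[l\mapsto\mathsf{next}([\![v]\!]\rho_\Theta)]$ is the heap of the updated store.

For allocation, let $\Theta'$ and $s'$ be the extended context and store. The world $w^+$ in (7) is $w_{\Theta'}$, and $\rho_{\Theta'}=(\rho_\Theta{\uparrow}w^+,N)$. By naturality, a term in context $\Theta$ takes the value at $\rho_{\Theta'}$ obtained by applying ${\uparrow}w^+$ to its value at $\rho_\Theta$. Applied to $v$ and the $s_l$, this gives $h_s^+\equiv h_{s'}$. Applied to $k$, it shows that the right side of (7) is $\mathsf{run}(\Theta',s',\mathcal E[\mathtt{ret}\,\ell_N])$. ∎

**Lemma 6.3.** *There is no infinite sequence of silent steps.*

*Proof.* We use Tait's reducibility method. Silent steps never read the store. We may therefore forget the store, and let $\mathtt{new}\,v$ return any location of the appropriate type. We consider terms whose only free variables are locations.

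A closed normal type of kind $\star$ is a function type, $\mathtt{nat}$, or a $\forall$-, $\mu$- or $\mathtt{ref}$-type. Define reducibility by induction on this normal form.

- Every value of a type other than a function type is reducible.
- A function $\lambda x.e$ is reducible if $e[v/x]$ is reducible for all reducible $v$.
- A computation is reducible if all silent sequences from it are finite, and $v$ is reducible whenever such a sequence ends in $\mathtt{ret}\,v$.

We claim that if a term has no free type variables, then substituting reducible values for its variables gives a reducible term. The proof is by induction on typing.

The cases of variables, $\lambda$, application and $\mathtt{ret}$ follow from the definition. Numerals, $\Lambda$ and $\mathtt{fold}$ are values of types at which every value is reducible. Type application, unfolding and reading have no silent step and do not return a value. Successor, allocation and assignment return a numeral or a location in one step. A $\mathtt{case}$ steps to a branch, which is reducible by induction.

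Finally, a silent sequence from $\mathtt{let}\,x=e\,\mathtt{in}\,e'$ begins with finitely many steps of $e$. It can continue only with $e'[v/x]$ for a reducible $v$, and this is reducible by induction. The claim follows, and with it the lemma. ∎

*Proof of Theorem 6.1.* Since $\mathsf{run}(\Theta,s,\mathtt{ret}\,\underline m)\equiv\mathsf{now}\,m$, Lemma 6.2 shows that 1 implies 2. Theorem 4.1 shows that 2 implies 3.

Assume 3. If $e$ did not terminate, then by Lemma 6.3 it would make at least $n+1$ counted steps. Lemma 6.2 would give $\mathsf{run}(e)\equiv\mathsf{delay}^{n+1}d$ for some $d$, contradicting Lemma 5.3. So $e$ returns some $\underline{m'}$ after $n'$ counted steps, and $\mathsf{run}(e)\equiv\mathsf{delay}^{n'}(\mathsf{now}\,m')$. By Lemma 5.3, $n'=n$ and $m'=m$. ∎

**Corollary 6.4.** *Two terms with the same type, context and denotation are contextually equivalent.*

*Proof.* The translation is compositional. So placing the two terms in a closing context of type $\mathtt{nat}$ gives programs with equal denotations. By Theorem 6.1, either both diverge or both return the same numeral. ∎

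## 7. Conclusion and future work

The presheaf model of CloTT contains universes in which every delayed type of the hierarchy is small. These yield guarded fixed points by a diagonal argument. They also give a semantics of polymorphism and higher-order store without an impredicative universe, in which types of every level can be stored.

We have treated the extensional theory, and have proved no normalisation or canonicity result for resizing. Theorem 2.1 suggests that an intensional version will need care, since unrestricted unfolding of guarded fixed points conflicts with decidable type checking [GB22]. One possibility is to let resizing compute only at the tick constant, as fixed points do in [BGM17].

The proof of Theorem 4.1 mainly uses the facts that time never increases along a morphism and that a tick decreases it. We therefore expect it to adapt to the cubical model of [KMV22] and the transfinite models of [Møg25], but we have not checked this. A cubical version would allow the store of Section 5 to be combined with effects defined by higher inductive types.

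Finally, the interpretation of Section 6 records counted steps, so it is not fully abstract. Relations that ignore these steps and express parametricity, along the lines of [MP19, SGB22], remain to be developed for it.

## References

[AAV02] A. Ahmed, A. W. Appel and R. Virga. A stratified semantics of general references embeddable in higher-order logic. *LICS*, 2002.

[AM13] R. Atkey and C. McBride. Productive coprogramming with guarded recursion. *ICFP*, 2013.

[BGM17] P. Bahr, H. B. Grathwohl and R. E. Møgelberg. The clocks are ticking: No more delays! *LICS*, 2017.

[BM13] L. Birkedal and R. E. Møgelberg. Intensional type theory with guarded recursive types qua fixed points on universes. *LICS*, 2013.

[BM20] A. Bizjak and R. E. Møgelberg. Denotational semantics for guarded dependent type theory. *Mathematical Structures in Computer Science* 30(4), 2020.

[BMSS12] L. Birkedal, R. E. Møgelberg, J. Schwinghammer and K. Støvring. First steps in synthetic guarded domain theory: step-indexing in the topos of trees. *Logical Methods in Computer Science* 8(4), 2012.

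[BST10] L. Birkedal, K. Støvring and J. Thamsborg. Realisability semantics of parametric polymorphism, general references and recursive types. *Mathematical Structures in Computer Science* 20(4), 2010.

[Coq86] T. Coquand. An analysis of Girard's paradox. *LICS*, 1986.

[FTB24] D. Frumin, A. Timany and L. Birkedal. Modular denotational semantics for effects with guarded interaction trees. *POPL*, 2024.

[GB22] D. Gratzer and L. Birkedal. A stratified approach to Löb induction. *FSCD*, 2022.

[Gra25] D. Gratzer. A modal deconstruction of Löb induction. *POPL*, 2025.

[Hof97] M. Hofmann. Syntax and semantics of dependent types. In *Semantics and Logics of Computation*, Cambridge University Press, 1997.

[HS99] M. Hofmann and T. Streicher. Lifting Grothendieck universes. Unpublished note, 1999.

[KMV22] M. B. Kristensen, R. E. Møgelberg and A. Vezzosi. Greatest HITs: Higher inductive types in coinductive definitions via induction under clocks. *LICS*, 2022.

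[Kov22] A. Kovács. Generalized universe hierarchies and first-class universe levels. *CSL*, 2022.

[Lai13] J. Laird. Game semantics for a polymorphic programming language. *Journal of the ACM* 60(4), 2013.

[Lev02] P. B. Levy. Possible world semantics for general storage in call-by-value. *CSL*, 2002.

[LOB26] B. Laarakker, D. Otten and B. van den Berg. Constructing (co)inductive types via large sizes. arXiv:2602.18921, 2026.

[MMV20] B. Mannaa, R. E. Møgelberg and N. Veltri. Ticking clocks as dependent right adjoints: Denotational semantics for clocked type theory. *Logical Methods in Computer Science* 16(4):17, 2020.

[Møg25] R. E. Møgelberg. Multi-clocked guarded recursion beyond ω. arXiv:2512.11361, 2025.

[MP19] R. E. Møgelberg and M. Paviotti. Denotational semantics of recursive types in synthetic guarded domain theory. *Mathematical Structures in Computer Science* 29(3), 2019.

[Nak00] H. Nakano. A modality for recursion. *LICS*, 2000.

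[Pie02] B. C. Pierce. *Types and Programming Languages*. MIT Press, 2002.

[SGB22] J. Sterling, D. Gratzer and L. Birkedal. Denotational semantics of general store and polymorphism. arXiv:2210.02169, 2022.

[SMZ+25] P. Stassen, R. E. Møgelberg, M. Zwart, A. Aguirre and L. Birkedal. Modelling recursion and probabilistic choice in guarded type theory. *POPL*, 2025.

[Voe11] V. Voevodsky. Resizing rules: their use and semantic justification. Talk at *TYPES*, 2011.
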